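\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title[Beyond the one-level density]{On Chowla's non-vanishing conjecture:\\ beyond the one-level density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we show that $L(\frac12,\chi_{8d})\neq0$ for more than $94.5\%$ of the odd square-free integers $d>0$. This improves the proportion $(19-\cot\frac14)/16=0.9427\ldots$ of Katz and Sarnak, which is the optimal outcome of the usual argument with the one-level density. We let the test function depend on the zeros of the $L$-function to which it is applied. This leads to an extremal problem in Fourier analysis that involves the densities of levels one, two and three, all within their known ranges. In an appendix, we show that the known densities of all levels together cannot yield a proportion larger than $26/27$.
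\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A conjecture attributed to Chowla \cite{Ch} asserts that $L(\frac12,\chi)\ne0$ for every primitive quadratic character $\chi$. As is customary, we work with the characters $\chi_{8d}=\big(\frac{8d}{\cdot}\big)$, where $d$ runs over
\[
\mathcal{D}(X):=\{X\le d\le 2X:\ d\text{ odd and square-free}\}.
\]
We write $\langle\,\cdot\,\rangle_X$ for the average over $d\in\mathcal D(X)$, and we set
\[
r_d:=\operatorname*{ord}_{s=1/2}L(s,\chi_{8d})\qquad\text{and}\qquad {\bf R}:=\limsup_{X\to\infty}\,\langle r_d\rangle_X .
\]
The sign of the functional equation is $+1$, so $r_d$ is even. Hence the proportion of $d\in\mathcal D(X)$ with $L(\frac12,\chi_{8d})\neq0$ is at least $1-{\bf R}/2+o(1)$.

\smallskip

Soundararajan \cite{S} proved unconditionally, by means of mollified moments, that this proportion is at least $7/8+o(1)$. Under the generalized Riemann hypothesis for Dirichlet $L$-functions (GRH), the study of the zeros near the central point gives more. In this way \"Ozl\"uk and Snyder \cite{OS} obtained the proportion $15/16$ for quadratic characters, and Katz and Sarnak obtained
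\begin{equation}\label{old}
\frac{19-\cot\frac14}{16}=0.9427\ldots;
\end{equation}
see \cite{KS}, the introduction of \cite{S}, and \cite[Appendix A]{ILS}. To our knowledge, \eqref{old} has not been improved since.

\subsection{Low-lying zeros}
Assume GRH. List the non-trivial zeros of $L(s,\chi_{8d})$, with multiplicity, as
\[
\frac12+\frac{2\pi i\,x_j}{\log X}\qquad(j=\pm1,\pm2,\ldots),\qquad\text{where } x_{-j}=-x_j,
\]
and put $Z_d(\phi):=\sum_j\phi(x_j)$. We call a tuple $(\phi_1,\ldots,\phi_n)$ of even Schwartz functions {\it admissible} if $\operatorname{supp}(\widehat{\phi_i})\subset[-\sigma_i,\sigma_i]$ with $\sigma_1+\cdots+\sigma_n<2$. Let
\[
S(x):=\frac{\sin\pi x}{\pi x}\qquad\text{and}\qquad K(x,y):=S(x-y)-S(x+y).
\]
Under GRH, it is known that every admissible tuple satisfies
\begin{equation}\label{density}
\lim_{X\to\infty}\Bigg\langle\sum_{\substack{j_1,\ldots,j_n\\ |j_1|,\ldots,|j_n|\ \text{distinct}}}\ \prod_{i=1}^n\phi_i(x_{j_i})\Bigg\rangle_{\!X}
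=\int_{\R^n}\prod_{i=1}^n\phi_i(y_i)\ \det\big(K(y_i,y_k)\big)_{1\le i,k\le n}\,\d y .
\end{equation}
This is the symplectic $n$-level density predicted by Katz and Sarnak \cite{KS}. After work of Rubinstein \cite{R} in half of this range, Gao \cite{G} evaluated the limit for admissible tuples, and identified it with the right-hand side for $n\le 3$. Entin, Roditty-Gershon and Rudnick \cite{ERR} proved \eqref{density} for all $n$. The cases $n\le3$ are the only arithmetic input of the present paper.

\smallskip

The classical argument starts from the inequality
\begin{equation}\label{basic}
r_d\,f(0)^2\le Z_d(f^2),
\end{equation}
where $f$ is real and even with $\operatorname{supp}(\widehat f\,)\subset(-1,1)$, and averages it by means of the case $n=1$ of \eqref{density}. The choice of $f$ was optimized in \cite[Appendix A]{ILS}; see \cite{CCM} for a treatment via reproducing kernels. The outcome is
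\begin{equation}\label{oldR}
{\bf R}\le\frac{\cot\frac14-3}{8}=0.1145\ldots,
\end{equation}
which gives \eqref{old}, and no non-negative test function in the one-level density does better in this range.

\subsection{Summary of results}

\subsubsection{Non-vanishing at the central point}
We go past \eqref{oldR} without enlarging the range of \eqref{density}.

\begin{theorem}\label{main}
Assume GRH. Then
\[
\limsup_{X\to\infty}\ \frac1{\#\mathcal D(X)}\sum_{d\in\mathcal D(X)}\operatorname*{ord}_{s=1/2}L(s,\chi_{8d})\ \le\ \frac{2197}{20000}=0.10985 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume GRH. Then, as $X\to\infty$,
\[
\#\big\{d\in\mathcal D(X):\ L(\tfrac12,\chi_{8d})\ne0\big\}\ \ge\ \big(0.945075+o(1)\big)\,\#\mathcal D(X).
\]
\end{corollary}

The starting point is that \eqref{basic} holds for each $d$ separately, so the test function may vary with $d$. We replace $f$ by a function of the form
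\[
F_d(x)=f(x)+\frac12\sum_{i=1}^N g_i(x)\,\big(Z_d(\psi_i)-\text{limiting mean of }Z_d(\psi_i)\big),\qquad g_i(0)=0 .
\]
Its value at the origin is fixed, while its shape responds to the position of the zeros. The average of $Z_d(F_d^2)$ can be computed from \eqref{density} when the bandwidths of $g_i$ and $\psi_i$ add up to less than $1$ for each $i$. We arrive at an extremal problem for a pair of functions, one on an interval and one on a triangle. The resulting general bound is Theorem \ref{general}, and Theorem \ref{main} follows from it by a choice of polynomials of low degree, for which every integral is evaluated exactly.

\smallskip

Higher moments of $Z_d(\phi)$, or rather of its analogue for modular forms, have been used before to bound how often $L$-functions vanish to high order; see Hughes and Miller \cite{HM} and Li and Miller \cite{LM}. The device of summing, over the points of a configuration, the square of an expression involving a second point is familiar from the three-point bounds in coding theory of Schrijver \cite{Sch} and of Bachoc and Vallentin \cite{BV}.

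\subsubsection{A ceiling for the known densities}
Corollary \ref{cor} falls short of non-vanishing for almost all $d$. Our second theorem shows that this is unavoidable if one uses only \eqref{density} in its known range.

\begin{theorem}\label{ceiling}
There is a random real sequence $(x_j)_{j=\pm1,\pm2,\ldots}$, with $x_{-j}=-x_j$, having the following properties.
\begin{itemize}
\item[(i)] For every $n\ge 1$, and all even Schwartz functions $\phi_1,\ldots,\phi_n$ with $\operatorname{supp}(\widehat{\phi_i})\subset(-2,2)$, the expectation of the sum on the left-hand side of \eqref{density} equals the right-hand side of \eqref{density}.
\item[(ii)] With probability $1/27$, the sequence has a double point at the origin.
\end{itemize}
\end{theorem}

Thus the best proportion of non-vanishing that these densities can certify lies between $0.945075$ and $26/27=0.9629\ldots$. Theorem \ref{ceiling} is proved in the appendix. The construction is a counterpart, at the central point, of the discrete determinantal processes used by Lagarias and Rodgers \cite{LR} and by Tao \cite{T} in connection with the alternative hypothesis.

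\subsection{Notation}
The Fourier transform is $\widehat\phi(u)=\int_\R\phi(x)\,e^{-2\pi iux}\,\d x$. The symbol $\one[\,\cdot\,]$ equals $1$ if the condition in brackets holds and $0$ otherwise, and $x_+=\max\{x,0\}$. For $a,b\in L^2(0,1)$ we put
\[
\T(a,b):=\int_0^1\!\!\int_0^1 a(u)\,b(v)\,\one[u+v>1]\,\d u\,\d v\qquad\text{and}\qquad\T(a):=\T(a,a).
\]
If $a$ and $b$ are functions on $\R$ supported in $[-1,1]$, the integration here may be extended to $\R^2$.

\section{Moments of sums over zeros}

\subsection{The first three moments}
We begin by putting \eqref{density}, for $n\le3$, in a form suited to our computation. Formulas of this type appear in \cite{G} and \cite{So1}. We include a derivation, since the constants matter. Define
\[
\kappa_1(\phi):=\widehat\phi(0)-\frac12\int_{-1}^1\widehat\phi(u)\,\d u\qquad\text{and}\qquad Y_d(\phi):=Z_d(\phi)-\kappa_1(\phi).
\]

\begin{lemma}\label{moments}
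Assume GRH. Let $(\phi_1,\ldots,\phi_n)$ be admissible, with $n\le 3$. As $X\to\infty$, the average $\langle Y_d(\phi_1)\cdots Y_d(\phi_n)\rangle_X$ tends to $0$ if $n=1$, to
\begin{equation}\label{k2}
\kappa_2(\phi_1,\phi_2):=4\int_0^\infty u\,\widehat{\phi_1}(u)\,\widehat{\phi_2}(u)\,\d u-2\int_0^\infty\!\!\int_0^\infty\widehat{\phi_1}(u)\,\widehat{\phi_2}(v)\,\one\big[|u-v|<1<u+v\big]\,\d u\,\d v
\end{equation}
if $n=2$, and to
\begin{equation}\label{k3}
\kappa_3(\phi_1,\phi_2,\phi_3):=4\int_{(0,\infty)^3}\prod_{i=1}^3\widehat{\phi_i}(u_i)\sum_{\epsilon\in\{\pm1\}^3}\epsilon_1\epsilon_2\epsilon_3\,\one[\epsilon_1u_1+\epsilon_2u_2+\epsilon_3u_3>1]\ \d u
\end{equation}
if $n=3$.
\end{lemma}

\subsection{Proof of Lemma \ref{moments}}
We divide the argument into four steps.

\medskip

\noindent{\it Step 1. Reduction to cyclic integrals.} Let
\[
c_m(\phi_1,\ldots,\phi_m):=\int_{\R^m}\prod_{i=1}^m\phi_i(y_i)\ K(y_1,y_2)K(y_2,y_3)\cdots K(y_m,y_1)\,\d y ,
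\]
and let $Z_d^*(\phi_1,\ldots,\phi_n)$ be the sum inside the average in \eqref{density}. Below, $\sum_k$ runs over $k\in\{1,2,3\}$, and $i<j$ are the other two indices. Separating the terms in which some of the $|j_i|$ coincide, we have
\begin{align*}
Z_d(\phi_1)Z_d(\phi_2)&=Z_d^*(\phi_1,\phi_2)+2Z_d(\phi_1\phi_2),\\
Z_d(\phi_1)Z_d(\phi_2)Z_d(\phi_3)&=Z_d^*(\phi_1,\phi_2,\phi_3)+2\sum_kZ_d^*(\phi_i\phi_j,\phi_k)+4Z_d(\phi_1\phi_2\phi_3).
\end{align*}
All the tuples that occur are admissible. Since $K(y,y)=1-S(2y)$, we have $c_1=\kappa_1$, which settles the case $n=1$. Applying \eqref{density} and expanding the determinants, we find that the limits for $n=2$ and $n=3$ are, respectively,
\begin{equation}\label{cyc}
2c_1(\phi_1\phi_2)-c_2(\phi_1,\phi_2)\qquad\text{and}\qquad 4c_1(\phi_1\phi_2\phi_3)-2\sum_kc_2(\phi_i\phi_j,\phi_k)+2c_3(\phi_1,\phi_2,\phi_3).
\end{equation}

\medskip

\noindent{\it Step 2. Passage to the Fourier side.} Write $K(x,y)=\sum_{\epsilon=\pm1}\epsilon\,S(x-\epsilon y)$ in each factor of $c_m$. Since $S$ and the $\phi_i$ are even, changing the signs of $y_2,\ldots,y_m$ moves all the signs $\epsilon$ to the last factor. Using $S(x)=\int_I e^{2\pi itx}\,\d t$ with $I=[-\frac12,\frac12]$, we obtain $c_m=2^{m-1}(a_m-b_m)$, where
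\[
a_m=\int_{I^m}\widehat{\phi_1}(t_1-t_m)\prod_{i=2}^m\widehat{\phi_i}(t_i-t_{i-1})\,\d t,\qquad
b_m=\int_{I^m}\widehat{\phi_1}(t_1+t_m)\prod_{i=2}^m\widehat{\phi_i}(t_i-t_{i-1})\,\d t .
\]
Thus $a_1=\widehat{\phi_1}(0)$ and, for $m=2,3$,
\begin{equation}\label{am}
a_m=\int_{u_1+\cdots+u_m=0}\ \prod_{i=1}^m\widehat{\phi_i}(u_i)\,\big(1-\max_i|u_i|\big)_+\,\d u_1\cdots\d u_{m-1}.
\end{equation}
In $b_m$ we substitute $u_1=t_1+t_m$ and $u_i=t_i-t_{i-1}$ for $i\geq 2$. The Jacobian is $2$, and we get
\begin{equation}\label{bm}
b_m=\frac12\int_{\R^m}\prod_{i=1}^m\widehat{\phi_i}(u_i)\ \prod_{l=1}^m\one\big[|u_1+\cdots+u_l-u_{l+1}-\cdots-u_m|\le1\big]\,\d u .
\end{equation}

\medskip

\noindent{\it Step 3. The case $n=2$.} By admissibility, $\widehat{\phi_1}\,\widehat{\phi_2}$ is supported in $(-1,1)$. So, by \eqref{am}, the terms $a_m$ contribute $2\int_\R|u|\,\widehat{\phi_1}(u)\widehat{\phi_2}(u)\,\d u$ to the first expression in \eqref{cyc}. By \eqref{bm}, the terms $b_m$ contribute
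\[
-\int_{\R^2}\widehat{\phi_1}(u)\,\widehat{\phi_2}(v)\,\one\big[|u+v|\le1<|u-v|\big]\,\d u\,\d v .
\]
Folding both integrals onto positive values of the variables gives \eqref{k2}.

\medskip

\noindent{\it Step 4. The case $n=3$.} The terms $a_m$ contribute to the second expression in \eqref{cyc} the integral of $4\prod_i\widehat{\phi_i}(u_i)$ over the plane $u_1+u_2+u_3=0$, against the weight
\[
1-\sum_k\big(1-|u_k|\big)_++2\big(1-\max_k|u_k|\big)_+ .
\]
On the support of the integrand we have $\max_k|u_k|=\frac12\sum_k|u_k|<1$, so this weight vanishes.

Let $\delta_0=\one[|u_1+u_2+u_3|\le1]$, and let $\delta_k$ be the same function with $u_k$ replaced by $-u_k$. The terms $b_m$ contribute
\[
-2\int_{\R^3}\prod_{i=1}^3\widehat{\phi_i}(u_i)\,\Big(\delta_0-\sum_k\delta_0\delta_k+2\,\delta_0\delta_1\delta_3\Big)\,\d u .
\]
The eight changes of sign of $(u_1,u_2,u_3)$ permute $\delta_0,\ldots,\delta_3$ through the Klein four-group, each permutation occurring twice. Hence, with $\ell=\delta_0+\delta_1+\delta_2+\delta_3$, the last expression equals
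\[
4\int_{(0,\infty)^3}\prod_{i=1}^3\widehat{\phi_i}(u_i)\,\bigg\{-\ell+2\binom{\ell}{2}-2\binom{\ell}{3}\bigg\}\,\d u .
\]
The quantity in braces takes the values $0,1,0,-1,0$ for $\ell=4,3,2,1,0$. To compare it with the sum over $\epsilon$ in \eqref{k3}, we may assume that $u_1\ge u_2\ge u_3>0$ and $u_1+u_2+u_3<2$. Then
\[
u_1+u_2+u_3\ \ge\ u_1+u_2-u_3\ \ge\ u_1-u_2+u_3\ \ge\ u_1-u_2-u_3\ >\ -1 .
\]
So no term with $\epsilon_1=-1$ contributes, and exactly the first $4-\ell$ of these four numbers exceed $1$. They carry the signs $+,-,-,+$, whose partial sums are again $0,1,0,-1,0$. This proves \eqref{k3}. \qed

\section{The average order of vanishing}

\subsection{Fourier optimization}
Let $\mathcal A$ be the real Hilbert space of pairs $(p,P)$ of real-valued functions such that:
\begin{itemize}
\item[(a)] $p\in L^2(\R)$ is even and supported in $[-1,1]$;
\item[(b)] $P\in L^2([0,1]\times\R)$ is even in its second variable and supported in the triangle $\{(u,v):u+|v|\le1\}$;
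\item[(c)] $\int_\R P(u,v)\,\d v=0$ for almost every $u$.
\end{itemize}
To $P$ we attach two functions, both supported in $[-1,1]$,
\[
M(w):=\int_0^1\big\{P(u,w-u)-P(u,w+u)\big\}\,\d u,\qquad
C(w):=\int_0^1u\,\big\{P(u,w-u)+P(u,w+u)\big\}\,\d u,
\]
and four numbers,
\begin{gather*}
J_1:=2\int_0^1\!\!\int_0^1u\,P(u,v)^2\,\d v\,\d u,\qquad
J_2:=\int_0^1u\,\T\big(P(u,\cdot)\big)\,\d u,\qquad
J_3:=\int_0^1\T\big(P(\cdot,v)\big)\,\d v,\\
J_4:=\int_{([0,1]\times\R)^2}P(u,v)\,P(u',v')\,\one\big[|v+v'|<u+u'-1\big]\,\d u\,\d v\,\d u'\,\d v' .
\end{gather*}
We then define the quadratic form
\begin{equation}\label{Q}
Q(p,P):=2\int_0^1p^2-2\bigg(\int_0^1p\bigg)^{\!2}+4\int_0^1p\,C+\T(p-M)+J_1+J_2-J_3-J_4 .
\end{equation}
By the Cauchy--Schwarz inequality, the maps $P\mapsto M$ and $P\mapsto C$ are bounded in $L^2$, and each term of \eqref{Q} is a bounded quadratic form. Thus $Q$ is continuous on $\mathcal A$.

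\subsubsection*{Extremal problem {\rm (EP)}} Find the infimum
\begin{equation}\label{EP}
{\bf C}:=\inf\bigg\{\frac{Q(p,P)}{\big(\int_\R p\big)^2}\ :\ (p,P)\in\mathcal A,\ \int_\R p\ne0\bigg\}.
\end{equation}

\noindent{\sc Remark 1:} When $P=0$, this is the one-level problem, whose value is the constant in \eqref{oldR}. A constant $p$ gives the value $1/8$, and hence the proportion $15/16$.

\smallskip

\noindent{\sc Remark 2:} Condition (c) implies that $\int_0^1C=0$ and $\T(1,M)=\int_0^1wM(w)\,\d w=0$. So $Q$ has no cross terms between $p$ and $P$ when $p$ is constant. In other words, the gain cannot be seen by perturbing the Fej\'er kernel in the direction of $P$ alone, and one has to vary $p$ as well.

\subsection{A general bound}

\begin{theorem}\label{general}
Assume GRH. Then ${\bf R}\le{\bf C}$.
\end{theorem}

\begin{proof}
We must show that
\begin{equation}\label{goal}
{\bf R}\,\bigg(\int_\R p\bigg)^{\!2}\le Q(p,P)
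\end{equation}
for $(p,P)\in\mathcal A$. Note that ${\bf R}$ is finite, by \eqref{oldR}.

\medskip

\noindent{\it Step 1. A dense class.} By continuity, it suffices to prove \eqref{goal} on a dense subset of $\mathcal A$. We use the pairs
\begin{equation}\label{dense}
p=\widehat f,\qquad P(u,v)=\sum_{i=1}^N\widehat{\psi_i}(u)\,\widehat{g_i}(v),
\end{equation}
where $f,g_i,\psi_i$ are real, even Schwartz functions such that, for some $s_i\in(0,1)$,
\begin{equation}\label{supp}
\operatorname{supp}(\widehat f\,)\subset(-1,1),\quad \operatorname{supp}(\widehat{g_i})\subset(-s_i,s_i),\quad\operatorname{supp}(\widehat{\psi_i})\subset(s_i-1,1-s_i),\quad g_i(0)=0 .
\end{equation}
Density is clear in the first component. Suppose that $P$ satisfies (b) and (c), and is orthogonal to all the products allowed in \eqref{dense}. For each rational $s\in(0,1)$ and almost every $u<1-s$, the even function $P(u,\cdot)$ is then orthogonal to all even functions of mean zero on $(-s,s)$, so it is constant there. Hence, for almost every $u$, it is constant on $(u-1,1-u)$, and it vanishes by (c). So the pairs \eqref{dense} are dense, and we fix one of them.

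\medskip

\noindent{\it Step 2. The test function.} For each $d\in\mathcal D(X)$, let
\[
F_d(x):=f(x)+\frac12\sum_{i=1}^N g_i(x)\,Y_d(\psi_i).
\]
Under GRH all the $x_j$ are real, and $F_d$ is real on $\R$. Also $F_d(0)=f(0)=\int_\R p$. Therefore
\[
r_d\,f(0)^2\le Z_d(F_d^2)=Z_d(f^2)+\sum_iZ_d(fg_i)\,Y_d(\psi_i)+\frac14\sum_{i,j}Z_d(g_ig_j)\,Y_d(\psi_i)\,Y_d(\psi_j).
\]
By \eqref{supp}, the tuples $(f^2)$, $(fg_i,\psi_i)$ and $(g_ig_j,\psi_i,\psi_j)$ are admissible. Averaging over $d$ and applying Lemma \ref{moments}, we get ${\bf R}f(0)^2\le A_1+A_2+A_3+A_4$, where
\begin{align*}
A_1&:=\kappa_1(f^2),& A_2&:=\sum_i\kappa_2(fg_i,\psi_i),\\
A_3&:=\frac14\sum_{i,j}\kappa_1(g_ig_j)\,\kappa_2(\psi_i,\psi_j),& A_4&:=\frac14\sum_{i,j}\kappa_3(g_ig_j,\psi_i,\psi_j).
\end{align*}

\medskip

\noindent{\it Step 3. Evaluation of the four terms.} If $g$ and $h$ are even Schwartz functions whose Fourier transforms are supported in $[-1,1]$, then $\int_1^\infty\widehat{gh}=\T(\widehat g,\widehat h)$, and hence
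\begin{equation}\label{k1}
\kappa_1(gh)=2\int_0^1\widehat g\,\widehat h-\frac12\,g(0)h(0)+\T(\widehat g,\widehat h).
\end{equation}
In particular,
\begin{equation}\label{A1}
A_1=2\int_0^1p^2-2\bigg(\int_0^1p\bigg)^{\!2}+\T(p).
\end{equation}

For $0\le u\le1$ and $w>0$, the indicator of $|u-w|<1<u+w$ agrees almost everywhere with $\one[w+u>1]-\one[w-u>1]$, and this difference vanishes for $w\le0$. Since $\widehat{fg_i}=p*\widehat{g_i}$, formula \eqref{k2} gives
\[
A_2=4\int_\R p(y)\int_0^1u\,P(u,y-u)\,\d u\,\d y-2\int_0^1\!\!\int_{\R^2}p(y)\,P(u,v)\sum_{\epsilon=\pm1}\epsilon\,\one[y+v+\epsilon u>1]\,\d y\,\d v\,\d u .
\]
We fold the first integral onto $y>0$, and take $v+\epsilon u$ as a new variable in the second. This yields
\begin{equation}\label{A2}
A_2=4\int_0^1p\,C-2\,\T(p,M).
\end{equation}

Next, by \eqref{k2}, \eqref{k1} and the conditions $g_i(0)=0$,
\[
A_3=\sum_{i,j}\bigg(2\int_0^1\widehat{g_i}\,\widehat{g_j}+\T(\widehat{g_i},\widehat{g_j})\bigg)\bigg(\int_0^1u\,\widehat{\psi_i}(u)\,\widehat{\psi_j}(u)\,\d u-\frac12\,\T(\widehat{\psi_i},\widehat{\psi_j})\bigg).
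\]
Here $\T(\widehat{g_i},\widehat{g_j})=0$ if $s_i+s_j\le1$, while $\T(\widehat{\psi_i},\widehat{\psi_j})=0$ if $s_i+s_j\ge1$. So the product of these two terms always vanishes, and the other three products give
\begin{equation}\label{A3}
A_3=J_1+J_2-J_3 .
\end{equation}

Finally, fix $u,u'\in[0,1]$ and put
\[
k(w):=\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,\one[w+\epsilon u+\epsilon'u'>1]\qquad(w\in\R).
\]
For $w>0$, the sum over signs in \eqref{k3} at the point $(w,u,u')$ is $k(w)-k(-w)$, and we have $k(-w)=\one[w<u+u'-1]$. Since $G=\widehat{g_i}*\widehat{g_j}$ is even,
\[
\int_0^\infty G(w)\,\big\{k(w)-k(-w)\big\}\,\d w=\int_\R G(w)\,\Big\{k(w)-\one\big[|w|<u+u'-1\big]\Big\}\,\d w .
\]
Consequently,
\[
A_4=\int_{([0,1]\times\R)^2}P(u,v)\,P(u',v')\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,\one\big[(v+\epsilon u)+(v'+\epsilon'u')>1\big]\,\d u\,\d v\,\d u'\,\d v'-J_4 .
\]
Taking $v+\epsilon u$ and $v'+\epsilon'u'$ as new variables, we arrive at
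\begin{equation}\label{A4}
A_4=\T(M)-J_4 .
\end{equation}
The sum of \eqref{A1}, \eqref{A2}, \eqref{A3} and \eqref{A4} is $Q(p,P)$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
We choose
\[
p(u)=1+\frac{|u|}5-\frac{4u^2}5\quad(|u|\le1)\qquad\text{and}\qquad P(u,v)=u+2|v|-1\quad(u+|v|\le1),
\]
both being zero elsewhere. Condition (c) holds because $\int_0^{1-u}(u+2v-1)\,\d v=0$.

\subsubsection{The terms involving $p$}
We have
\begin{equation}\label{pint}
\int_0^1p=\frac56\qquad\text{and}\qquad\int_0^1p^2=\frac{91}{125}.
\end{equation}
Let $0\le w\le1$ and $q=(1-w)/2$. Splitting the integrals of $P(u,w-u)$ at $u=w$, we find
\begin{align*}
M(w)&=\int_0^w(2w-t-1)\,\d t+\int_0^q\big\{(w+3t-1)-(2w+3t-1)\big\}\,\d t=2w^2-\frac{3w}2,\\
C(w)&=\int_0^wt\,(2w-t-1)\,\d t+\int_0^q\big\{(w+t)(w+3t-1)+t\,(2w+3t-1)\big\}\,\d t=\frac{2w^3}3-\frac{w^2}2 .
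\end{align*}
The integrals of $C$ against $1$, $w$ and $w^2$ over $[0,1]$ are $0$, $\frac1{120}$ and $\frac1{90}$. Hence
\begin{equation}\label{pC}
4\int_0^1p\,C=4\bigg(\frac1{600}-\frac2{225}\bigg)=-\frac{13}{450}.
\end{equation}
On $[0,1]$ we have $p(w)-M(w)=1+\frac{17}{10}w-\frac{14}5w^2$. From
\[
\T(w^i,w^j)=\frac1{(i+1)(j+1)}-\frac{i!\,j!}{(i+j+2)!}
\]
we obtain
\begin{equation}\label{TpM}
\T(p-M)=\frac12+\frac{17}{15}-\frac75+\frac{289}{480}-\frac{357}{250}+\frac{931}{1125}=\frac{8459}{36000}.
\end{equation}

\subsubsection{The integrals $J_1,\ldots,J_4$}
First,
\[
J_1=\frac23\int_0^1u\,(1-u)^3\,\d u=\frac1{30}.
\]
Let $\Delta_t=\{(a,a'):a,a'\ge0,\ a+a'<t\}$. The quantity $\T(P(u,\cdot))$ vanishes for $u\geq\frac12$. For $u<\frac12$, we put $t=1-2u$ and substitute $v=1-u-a$ in each variable, to get
\[
\T\big(P(u,\cdot)\big)=\iint_{\Delta_t}\Big(\frac{1+t}2-2a\Big)\Big(\frac{1+t}2-2a'\Big)\,\d a\,\d a'=\frac{t^2}8-\frac{t^3}{12}-\frac{t^4}{24}.
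\]
Likewise, $\T(P(\cdot,v))$ vanishes for $v\geq\frac12$. For $0\le v<\frac12$, with $t=1-2v$ and $u=1-v-a$,
\[
\T\big(P(\cdot,v)\big)=\iint_{\Delta_t}\Big(\frac{1-t}2-a\Big)\Big(\frac{1-t}2-a'\Big)\,\d a\,\d a'=\frac{t^2}8-\frac{5t^3}{12}+\frac{t^4}3 .
\]
Therefore
\[
J_2=\frac14\int_0^1(1-t)\Big(\frac{t^2}8-\frac{t^3}{12}-\frac{t^4}{24}\Big)\,\d t=\frac7{5760},\qquad
J_3=\frac12\int_0^1\Big(\frac{t^2}8-\frac{5t^3}{12}+\frac{t^4}3\Big)\,\d t=\frac1{480}.
\]

In $J_4$ we use the variables $\alpha=1-u+v\ge0$ and $\beta=1-u-v\ge0$, and similarly $\alpha',\beta'$. Then $\d u\,\d v=\frac12\,\d\alpha\,\d\beta$ and $P=-h(\alpha,\beta)$, where $h(\alpha,\beta)=\frac12(\alpha+\beta)-|\alpha-\beta|$. The condition $|v+v'|<u+u'-1$ becomes the pair of conditions $\alpha+\alpha'<1$ and $\beta+\beta'<1$, which already imply $u,u'>0$. For $0\le a\le b\le1$ we have
\[
h(1-a,1-b)=1+\frac a2-\frac{3b}2\qquad\text{and}\qquad\int_0^a\!\!\int_0^bh(\alpha,\beta)\,\d\beta\,\d\alpha=-\frac{a^3}3+\frac{3a^2b}4-\frac{ab^2}4 .
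\]
Writing $\alpha'=1-a$ and $\beta'=1-b$, and using the symmetry of $h$, we get
\[
J_4=\frac12\int_0^1\!\!\int_0^b\Big(1+\frac a2-\frac{3b}2\Big)\Big(-\frac{a^3}3+\frac{3a^2b}4-\frac{ab^2}4\Big)\,\d a\,\d b=\frac12\int_0^1\Big(\frac{b^4}{24}-\frac{7b^5}{160}\Big)\,\d b=\frac1{1920}.
\]
Altogether,
\begin{equation}\label{Js}
J_1+J_2-J_3-J_4=\frac{192+7-12-3}{5760}=\frac{23}{720}.
\end{equation}

\subsubsection{Conclusion}
Inserting \eqref{pint}, \eqref{pC}, \eqref{TpM} and \eqref{Js} in \eqref{Q}, we find
\[
Q(p,P)=\frac{182}{125}-\frac{25}{18}-\frac{13}{450}+\frac{8459}{36000}+\frac{23}{720}=\frac{2197}{7200}.
\]
Since $\int_\R p=\frac53$, Theorem \ref{general} gives
\[
{\bf R}\le{\bf C}\le\frac9{25}\cdot\frac{2197}{7200}=\frac{2197}{20000},
\]
which is Theorem \ref{main}. As $r_d\ge2$ whenever $L(\frac12,\chi_{8d})=0$, the proportion of such $d$ is at most $0.054925+o(1)$. This is Corollary \ref{cor}. \qed

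\smallskip

\noindent{\sc Remark:} Our pair was chosen for its simplicity, and we do not know the exact value of ${\bf C}$.

\section{Appendix: A process with a double point at the origin}

Here we prove Theorem \ref{ceiling}.

\subsection{A quadrature formula}
Put $e_x(t)=\sin(2\pi xt)/x$ for $x\neq0$, and $e_0(t)=2\pi t$. Let $\mathcal X$ be the set of solutions $x\ge0$ of $\tan(3\pi x)=3\pi x$. The functions $e_x$, $x\in\mathcal X$, are the eigenfunctions of the regular Sturm--Liouville problem
\[
-y''=\lambda y,\qquad y(0)=0,\qquad y(\tfrac32)=\tfrac32\,y'(\tfrac32).
\]
There are no negative eigenvalues, since $\tanh\theta<\theta$ for $\theta>0$. So these functions form an orthogonal basis of $L^2(0,\frac32)$. Consider the two measures on $[0,\infty)$ given by
\[
\nu:=\sum_{x\in\mathcal X}\|e_x\|_{L^2(0,3/2)}^{-2}\,\delta_x\qquad\text{and}\qquad\d\nu_0(x):=4x^2\,\d x,
\]
where $\delta_x$ now denotes the unit mass at $x$. We have $\nu(\{x\})\ll1+x^2$, and $\mathcal X$ has $O(1)$ points in each unit interval. For real $a\in L^2(0,\frac32)$, let $A(x)=\int_0^{3/2}a(t)\,e_x(t)\,\d t$. Parseval's identity, for the basis above and for the sine transform, gives
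\begin{equation}\label{parseval}
\int A^2\,\d\nu=\int_0^{3/2}a^2=\int A^2\,\d\nu_0 .
\end{equation}

\begin{lemma}\label{quad}
If $G$ is an even Schwartz function with $\operatorname{supp}(\widehat G)\subset(-3,3)$, then $\int G\,\d\nu=\int G\,\d\nu_0$.
\end{lemma}

\begin{proof}
Fourier inversion and the identity $1-\cos(2\pi wx)=2x^2e_x(w/2)^2$ give
\[
G(x)=\frac1{2\pi^2}\int_\R(\widehat G)''(w)\,e_x(w/2)^2\,\d w .
\]
Let $\varphi$ be a real, even Schwartz function with $\varphi(0)=1$ and $\widehat\varphi$ compactly supported. If $\varepsilon>0$ is small, then for every $w\in\operatorname{supp}(\widehat G)$ the odd function $\varphi(\varepsilon x)\sin(\pi wx)$ has Fourier transform supported in $[-\frac32,\frac32]$. So \eqref{parseval} applies to $A(x)=\varphi(\varepsilon x)\,e_x(w/2)$. By Fubini's theorem, $\varphi(\varepsilon x)^2G(x)$ has the same integral against $\nu$ and $\nu_0$. We conclude by letting $\varepsilon\to0$.
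\end{proof}

\subsection{Proof of Theorem \ref{ceiling}}
Let
\[
H(x,y):=\int_0^{1/2}e_x(t)\,e_y(t)\,\d t,\qquad\text{so that}\qquad 4xy\,H(x,y)=K(x,y).
\]
By \eqref{parseval}, the map $a\mapsto A$ is an isometry from $L^2(0,\frac12)$ into $L^2(\nu)$, and $H$ is the kernel of the orthogonal projection onto its image. By the Macchi--Soshnikov theorem \cite{So2}, a locally trace class orthogonal projection defines a determinantal point process. Thus there is a random subset $\{x_1<x_2<\cdots\}$ of $\mathcal X$ whose correlation functions with respect to $\nu$ are $\det(H(y_i,y_k))$. It is almost surely infinite, since the projection has infinite rank. We set $x_{-j}=-x_j$.

The probability that $x_1=x_{-1}=0$ is
\[
H(0,0)\,\nu(\{0\})=\int_0^{1/2}t^2\,\d t\bigg/\int_0^{3/2}t^2\,\d t=\frac1{27},
\]
which is (ii). The expectation in (i) equals
\[
2^n\int_{[0,\infty)^n}\prod_{i=1}^n\phi_i(y_i)\,\det\big(H(y_i,y_k)\big)\,\d\nu(y_1)\cdots\d\nu(y_n).
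\]
As a function of any one variable, the determinant is even, is bounded together with each of its derivatives, and has Fourier transform supported in $[-1,1]$. So the integrand satisfies the hypotheses of Lemma \ref{quad} in each variable, and we may replace $\nu$ by $\nu_0$ one variable at a time. Since $\det(H(y_i,y_k))\prod_i4y_i^2=\det(K(y_i,y_k))$, which is even in each variable, the result is the right-hand side of \eqref{density}. \qed

\begin{thebibliography}{99}

\bibitem{BV} C. Bachoc and F. Vallentin, {\it New upper bounds for kissing numbers from semidefinite programming}, J. Amer. Math. Soc. 21 (2008), 909--924.

\bibitem{CCM} E. Carneiro, A. Chirre and M. B. Milinovich, {\it Hilbert spaces and low-lying zeros of $L$-functions}, Adv. Math. 410 (2022), 108748.

\bibitem{Ch} S. Chowla, {\it The Riemann hypothesis and Hilbert's tenth problem}, Gordon and Breach, New York, 1965.

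\bibitem{ERR} A. Entin, E. Roditty-Gershon and Z. Rudnick, {\it Low-lying zeros of quadratic Dirichlet $L$-functions, hyper-elliptic curves and random matrix theory}, Geom. Funct. Anal. 23 (2013), 1230--1261.

\bibitem{G} P. Gao, {\it $n$-level density of the low-lying zeros of quadratic Dirichlet $L$-functions}, Int. Math. Res. Not. IMRN (2014), no. 6, 1699--1728.

\bibitem{HM} C. P. Hughes and S. J. Miller, {\it Low-lying zeros of $L$-functions with orthogonal symmetry}, Duke Math. J. 136 (2007), 115--172.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, {\it Low lying zeros of families of $L$-functions}, Publ. Math. Inst. Hautes \'Etudes Sci. 91 (2000), 55--131.

\bibitem{KS} N. M. Katz and P. Sarnak, {\it Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem{LR} J. C. Lagarias and B. Rodgers, {\it Higher correlations and the alternative hypothesis}, Q. J. Math. 71 (2020), 257--280.

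\bibitem{LM} J. Li and S. J. Miller, {\it Bounding vanishing at the central point of cuspidal newforms}, J. Number Theory 244 (2023), 279--307.

\bibitem{OS} A. E. \"Ozl\"uk and C. Snyder, {\it On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis}, Acta Arith. 91 (1999), 209--228.

\bibitem{R} M. Rubinstein, {\it Low-lying zeros of $L$-functions and random matrix theory}, Duke Math. J. 109 (2001), 147--181.

\bibitem{Sch} A. Schrijver, {\it New code upper bounds from the Terwilliger algebra and semidefinite programming}, IEEE Trans. Inform. Theory 51 (2005), 2859--2866.

\bibitem{So1} A. Soshnikov, {\it The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000), 1353--1370.

\bibitem{So2} A. Soshnikov, {\it Determinantal random point fields}, Russian Math. Surveys 55 (2000), 923--975.

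\bibitem{S} K. Soundararajan, {\it Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. (2) 152 (2000), 447--488.

\bibitem{T} T. Tao, {\it The alternative hypothesis for unitary matrices}, post on the blog {\it What's new}, 2019.

\end{thebibliography}

\end{document}
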